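# Resolution into accelerating solitons in the two-fold hierarchy of nonholonomic KdV deformations, with a sharp rate uniform in the forcing

Claude

*Autonomous unpublished manuscript*

Short title: *Soliton resolution for the deformed KdV hierarchy*

*Key words*: nonholonomic deformation, KdV6, accelerating solitons, inverse scattering, soliton resolution, integrable hierarchies.

**Abstract.** The accelerating solitons of the nonholonomically deformed KdV equation are shown to describe the long-time behaviour of every solution whose initial field is a Schwartz function compatible with the constraint. The result holds for dispersion of any order $2m+1$, any number $n$ of constraints and arbitrary continuous boundary forcing. The solution approaches an $N$-soliton, with explicit phase shifts caused by the radiation, at the rate $|\tau|^{-1/(m+n+1)}$, where $\tau$ is the integrated forcing. The estimate is uniform in space and in the forcing, and its exponent is optimal whenever radiation is present.

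## 1 Introduction

The sixth order equation KdV6 [1] was recast by Kupershmidt [2] as a KdV equation driven by a constrained function,

$$u_t-u_{xxx}-6uu_x=w_x,\qquad w_{xxx}+4uw_x+2u_xw=0. \tag{1}$$

Kundu [3] imposed the boundary condition $w\to c(t)$ and obtained, by the inverse scattering method (ISM), $N$-solitons accelerated by $c(t)$. He also placed (1) in a two-fold hierarchy, with higher dispersion in one direction and higher constraints in the other. Later work supplied symmetries [4], the link with self-consistent sources [5], bilinear forms [6], mixed hierarchies and quasi-periodic solutions [7], and the evolution of scattering data for fields assumed to remain in the Schwartz class [8].

The solitons of [3] are reflectionless. For other localized data one would like to know: i) whether a unique global solution exists, ii) whether accelerating solitons emerge for every forcing, iii) with which phases, and iv) how fast. We answer these questions for the whole hierarchy. We know of no earlier long-time result for (1) in the presence of radiation.

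For undeformed KdV the emergence of solitons is classical; see [9] and its references. Oscillatory Riemann–Hilbert problems with a fixed phase and degenerate stationary points are treated in [10], and the mKdV hierarchy in [11]. These results do not cover our setting. The phase here has a pole on the spectrum. Moreover, under arbitrary forcing the stationary points can merge, and the solitons can collide, infinitely often.

We use the scalar conjugation of Deift and Zhou [12] and the real-variable approach of Varzugin [13] and Do [10]. The projection estimate in Lemma 2 is of the type studied by Do and Gressman [14]. For the Hardy space form of the ISM see [15], and for the addition of eigenvalues see [16].

## 2 The deformed hierarchy and its solitons

### 2.1 Lax pair and admissible data

Fix integers $m,n\ge1$. The linear problem

$$f_{xx}+(u+z)f=0,\qquad f_t=Bf_x-\tfrac12B_xf,\qquad z=k^2,\quad B=\sum_{j=-n}^mB_j(x,t)z^j \tag{2}$$

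is compatible exactly when

$$u_t=\tfrac12\mathcal KB+2zB_x,\qquad \mathcal K=\partial_x^3+4u\partial_x+2u_x, \tag{3}$$

identically in $z$. The coefficients $B_m,\dots,B_0$ obey the Lenard recursion. With $w_j=2B_{-j}$ and $w_{n+1}=0$, the remaining equations are

$$u_t=\tfrac12\mathcal KB_0+\partial_xw_1,\qquad \mathcal Kw_j+4\partial_xw_{j+1}=0\quad(1\le j\le n). \tag{4}$$

This is the two-fold hierarchy in scalar form. The *forcing* is the boundary value

$$B\to b(z,t)=\sum_{j=-n}^m b_j(t)z^j\qquad(|x|\to\infty),$$

where the $b_j$ are arbitrary real continuous functions. A translation removes $b_0$, so we take $b_0=0$. Equation (1) is the case $b=-4z+c(t)/(2z)$, $B=-4z+2u+w/(2z)$. Put

$$D=m+n,\qquad \tau_j=\int_0^tb_j(t')\,dt',\qquad \tau=(\tau_j)_{j\neq0}\in\mathbb R^D,\qquad \theta(k)=kx+\sum_j\tau_jk^{2j+1}.$$

A *solution* is a real pair $(u,B)$ satisfying (3) such that:

- all $x$-derivatives of $u$ and the $B_j$ are continuous in $(x,t)$;
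- $u(\cdot,t)\in L^1$ for every $t$;
- $u$ and $\partial_x^l(B_j-b_j)$, $l\le2$, tend to zero as $|x|\to\infty$, locally uniformly in $t$.

Let $u_0$ be a real Schwartz function, with Jost solutions $f_\pm\sim e^{\pm ikx}$ as $x\to\pm\infty$. We use the following classical facts [16]. For real $k$ one has $Tf_-=\bar f_++Rf_+$ and $|T|^2+|R|^2=1$. The function $R$ is Schwartz, $R(-k)=\overline{R(k)}$, and $f_\pm$ are smooth in $k$. On the real line $T$ can vanish only at $k=0$, and it does so exactly when $f_\pm(\cdot,0)$ are independent.

Let $-\kappa_j^2$, $0<\kappa_1<\dots<\kappa_N$, be the eigenvalues of $-\partial_x^2-u_0$. There is a Schwartz potential $v_0$ without eigenvalues, whose reflection coefficient $r$ satisfies $|r|=|R|$, and there are real constants $\varphi_j$ such that

$$u_0=v_0+2\partial_x^2\ln W(\phi_1,\dots,\phi_N),\qquad 
\phi_j=\big[e^{\varphi_j}T^0f^0_-+(-1)^{j+1}e^{-\varphi_j}f^0_+\big]_{k=i\kappa_j}. \tag{5}$$

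Here $W$ is the Wronskian and $T^0,f_\pm^0$ belong to $v_0$.

We call $u_0$ *admissible* if the constraints in (4) have a solution with $w_j\to c_j$ at both ends and $c_n\ne0$. This is necessary for a solution to exist when $b_{-n}(0)\neq0$.

**Lemma 1.** *The field $u_0$ is admissible if and only if $R(k)=O(k^{2n-1})$ as $k\to0$. In that case $\rho=\sup|R|<1$.*

*Proof.* The constraints say that $\mathcal W=\sum w_jz^{n-j}$ satisfies $(\mathcal K+4z\partial_x)\mathcal W=0$ modulo $z^n$. The functions $|f_\pm|^2$ are even in $k$ and solve this equation exactly.

Write $f_+=y_0+iky_1+O(k^2)$, so that $y_0\sim1$ and $y_1\sim x$ at $+\infty$. The kernel of $\mathcal K$ is spanned by $y_0^2,y_0y_1,y_1^2$. Hence no nonzero element of it tends to zero at $+\infty$, and the same holds at $-\infty$. Comparing powers of $z$, we see that $w_j\to c_j$ at $\pm\infty$ means $\mathcal W\equiv|f_\pm|^2\sum c_jz^{n-j}$ modulo $z^n$. Admissibility is therefore equivalent to $|f_-|^2-|f_+|^2=O(k^{2n})$ for all $x$. Now

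$$|T|^2\big(|f_-|^2-|f_+|^2\big)=2Q,\qquad Q=|R|^2|f_+|^2+\operatorname{Re}(Rf_+^2). \tag{6}$$

If $R=O(k^{2n-1})$, then $|T(0)|=1$ and the even function $Q$ is $O(k^{2n})$.

Conversely, admissibility makes $f_\pm(\cdot,0)$ dependent, so $|R(0)|<1$. Then $0=Q|_{k=0}=R(0)(R(0)+1)y_0^2$ gives $R(0)=0$. Suppose $R=R_lk^l+\cdots$ with $R_l\ne0$. For even $l$, the coefficient of $k^l$ in $Q$ is $R_ly_0^2$. For odd $l$, the coefficient of $k^{l+1}$ is $2iR_ly_0y_1+\text{const}\cdot y_0^2$. Neither vanishes identically, so $l\ge2n-1$. ∎

### 2.2 Exact solitons

Suppose two independent solutions of the first equation in (2) satisfy $f_t=Bf_x+Af$. Their Wronskian obeys $W_t=(2A+B_x)W$. So if $W$ is constant, then $A=-B_x/2$ and (3) holds.

Let $\phi>0$ solve (2) at $z=-\kappa^2$, and let $\sigma=\phi_x/\phi$. The Darboux transformation is

$$\hat u=u+2\sigma_x,\quad \hat f=f_x-\sigma f,\quad \hat B=B+\frac{\Xi(z)-\Xi(-\kappa^2)}{z+\kappa^2},\quad \Xi=\tfrac12B_{xx}-\sigma B_x-\sigma_xB. \tag{7}$$

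Indeed, $\sigma_x+\sigma^2+u=\kappa^2$ and $\sigma_t=-\Xi(-\kappa^2)$ give

$$\hat f_x+\sigma\hat f=-(z+\kappa^2)f,\qquad \hat f_t=(\tfrac12B_x-\sigma B)\hat f-(z+\kappa^2)\hat Bf .$$

Wronskians are multiplied by $z+\kappa^2$, so $\hat f$ solves (2) for $(\hat u,\hat B)$. The Laurent polynomial $\hat B$ has the same range of powers as $B$. Its negative part depends only on $\sigma$ and the negative part of $B$.

Apply (7) $N$ times to $(0,b)$, using the solutions

$$\phi_j^{\rm sol}=e^{\eta_j}+(-1)^{j+1}e^{-\eta_j},\qquad \eta_j=\kappa_j(x-x_j)+\psi_j,\qquad x_j=-\sum_l\tau_l(-\kappa_j^2)^l .$$

The result is

$$u^{\rm sol}=2\partial_x^2\ln W(\phi^{\rm sol}_1,\dots,\phi^{\rm sol}_N),$$

together with deforming functions $w_j^{\rm sol}$. For constant phases $\psi_j$ these are exact solutions, and for (1) they are those of [3]. For example, $N=1$ gives $u^{\rm sol}=2\kappa^2\operatorname{sech}^2\eta$ and $w^{\rm sol}=c(t)\tanh^2\eta$.

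In the expansion of the Wronskian, the coefficient of $\exp\sum\epsilon_j\eta_j$, with $\epsilon_j=\pm1$, is $\prod_j\epsilon_j^{j+1}\prod_{i<j}(\epsilon_j\kappa_j-\epsilon_i\kappa_i)$. This is positive. Hence, with constants depending only on the $\kappa_i$,

$$W(\phi^{\rm sol}_1,\dots,\phi^{\rm sol}_j)\asymp\prod_{i\le j}\cosh\eta_i . \tag{8}$$

### 2.3 Main result

Define

$$S_j=\{k\in\mathbb R:\ \theta'(k)<0\text{ at }x=x_j\},\qquad 
\Delta_j=\frac{\kappa_j}{2\pi}\int_{S_j}\frac{\ln(1-|R(k)|^2)}{k^2+\kappa_j^2}\,dk. \tag{9}$$

These depend on the forcing only through the direction $\tau/|\tau|$.

**Theorem.** *Let $u_0$ be an admissible real Schwartz function.*

*(a) For every forcing there is exactly one solution, defined for all $t\in\mathbb R$, with $u(\cdot,0)=u_0$.*

*(b) Take $\psi_j=\varphi_j+\Delta_j$. For every $l\ge0$ and every $t$ with $|\tau(t)|\ge\tau_*$,*

$$\sup_x|\partial_x^l(u-u^{\rm sol})|\le C_l\,|\tau|^{-\frac1{m+n+1}}, \tag{10}$$

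$$\sup_x|\partial_x^l(w_j-w_j^{\rm sol})|\le C_l\max_{i\ge1}|b_{-i}(t)|\;|\tau|^{-\frac1{m+\max(m,n)+1}}. \tag{11}$$

*The constants $\tau_*$ and $C_l$ depend on $u_0,m,n$, but not on the forcing.*

*(c) If $R\not\equiv0$, there is a nonzero constant forcing for which*

$$\liminf_{t\to\infty}\ |\tau|^{\frac1{m+n+1}}\sup_x|u-u^{\rm sol}|>0 .$$

For equation (1), write $\tilde c=\int_0^tc$. Then

$$x_j=-4\kappa_j^2t+\frac{\tilde c}{2\kappa_j^2},\qquad S_j=\big\{k:\ 8t(\kappa_j^2+3k^2)>\tilde c\,(\kappa_j^{-2}-k^{-2})\big\},$$

and the error in (10) is $O\big((|t|+|\tilde c(t)|)^{-1/3}\big)$ for every $c(t)$.

For $c=0$ and $t>0$ we get $S_j=\mathbb R$, the classical KdV shift. For the uniform acceleration $c=c_0t$ considered in [3], the error is $O(t^{-2/3})$. As $t\to+\infty$, the integration domain in (9) then tends to $|k|<\kappa_j$ if $c_0>0$, and to $|k|>\kappa_j$ if $c_0<0$.

No separation of the solitons is assumed. For instance, the theorem covers $c=-8\kappa_i^2\kappa_j^2$, which keeps two of them together forever.

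Below, $\lesssim$ and $O(\cdot)$ have constants independent of $x$ and $\tau$ unless stated otherwise.

## 3 ISM in the presence of radiation

### 3.1 A scalar Riemann–Hilbert problem

Let $H^2$ be the Hardy space of the upper half-plane, $P_+$ the orthogonal projection of $L^2(\mathbb R)$ onto it, and $P_-=1-P_+$. Let $\|\cdot\|$ be the $L^2$ norm and $JF(k)=F(-k)$. Then $JP_\pm=P_\mp J$, and the product of two functions in $H^2$ has integral zero.

With $r$ as in (5) and $r_\theta=re^{2i\theta}$, we seek

$$p,q\in1+H^2\quad\text{with}\quad q=Jp+r_\theta\,p\ \text{ on }\mathbb R. \tag{12}$$

At $\tau=0$ a solution is $p=e^{-ikx}f_+^0$, $q=T^0e^{ikx}f_-^0$.

Let $S=-S$ be a finite union of intervals and $\nu=\ln(1-|r|^2)$. Put $\delta=\exp P_+(1_S\nu)$. Then $\delta^{\pm1}$ are bounded and belong to $1+H^2$. On the real line $J\delta=\bar\delta$ and $|\delta|^2=1-1_S|r|^2$. Also

$$\ln\delta(i\kappa)=\frac\kappa{2\pi}\int_S\frac{\nu(s)}{s^2+\kappa^2}\,ds. \tag{13}$$

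Set

$$a=\delta p,\qquad \tilde a=q/\delta,\qquad \beta=1_{S^c}\,r_\theta\,\delta^{-2},\qquad \gamma=-1_S\,\bar r_\theta\,\delta/\bar\delta .$$

Use (12) off $S$, and its consequence $Jq-\bar r_\theta q=(1-|r|^2)p$ on $S$. This gives $\tilde a-\beta a=J(a-\gamma\tilde a)$. Call this function $\mu=1+\varepsilon$. Since $\beta\gamma=0$,

$$\tilde a=\mu+\beta J\mu,\qquad a=J\mu+\gamma\mu. \tag{14}$$

The conditions $a,\tilde a\in1+H^2$ become

$$(1+M)\varepsilon=-P_-\beta-JP_-\gamma,\qquad M\varepsilon=P_-(\beta J\varepsilon)+P_+(\bar\gamma J\varepsilon). \tag{15}$$

The two terms of $M\varepsilon$ are orthogonal, and $|\beta|^2+|\gamma|^2=|r|^2$. Thus $\|M\|\le\rho<1$.

For $S=\emptyset$, (15) is equivalent to (12). So (12) has a unique solution, and by uniqueness $Jp=\bar p$ and $Jq=\bar q$.

We always hold $S$ fixed when differentiating in $x$. Then $\beta_x=2ik\beta$ and $\gamma_x=-2ik\gamma$, and induction in (15) gives

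$$\|\partial_x^l\varepsilon\|\lesssim\sum_{j\le l}\big(\|P_-\partial_x^j\beta\|+\|P_-\partial_x^j\gamma\|\big). \tag{16}$$

From (14), $a-1=P_+(\gamma\tilde a)-JP_-(\beta a)$. For $\operatorname{Im}k>0$ this reads

$$a(k)=1+\frac1{2\pi i}\int\Big(\frac{\gamma\tilde a}{s-k}+\frac{\beta a}{s+k}\Big)ds. \tag{17}$$

The same formula, with $\beta a$ and $\gamma\tilde a$ interchanged, gives $\tilde a(k)$. Define the real function

$$v=-2i\,\partial_x\lim_{k\to i\infty}k(a-1)=-\frac1\pi\partial_x\int(\beta a-\gamma\tilde a)\,ds. \tag{18}$$

It does not depend on $S$, because $\delta$ does not depend on $x$.

Finally, (14) gives

$$pq=\mu J\mu+\Sigma,\qquad \Sigma=\beta a^2+\gamma\tilde a^2. \tag{19}$$

So the odd part of $\Sigma$ equals that of $pq$ and is also independent of $S$.

### 3.2 Estimates uniform in the forcing

Assume $\Lambda=|x|+|\tau|\ge1$, and put

$$S=S(x)=\{\theta'<0\},\qquad h=\Lambda^{-1/(D+1)},\qquad h_*=\Lambda^{-1/(m+\max(m,n)+1)}\ge h .$$

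Let $Z$ consist of $0$ and the real parts of the complex zeros of the polynomial $k^{2n}\theta'(k)$. It has at most $2D+1$ points. Write

$$\ell(k)=\min(1,\operatorname{dist}(k,Z)),\qquad k_*=\min(1,|k|),\qquad \langle k\rangle=(1+k^2)^{1/2},$$

$$g=\min\Big(1,\frac1{\ell|\theta'|}\Big),\qquad F^\sharp=|F|+\ell|F'| .$$

We call $F$ an *amplitude* if it is $C^1$ off $Z$ and $F^\sharp\lesssim k_*\langle k\rangle^{-j}$ for each $j$. We call it a *weak amplitude* if this holds without the factor $k_*$.

**Lemma 2.** *Every amplitude satisfies $\int F^\sharp g\lesssim h$. Let $F_1,F_2$ be amplitudes vanishing on $S$ and off $S$ respectively, and put $\beta_1=F_1e^{2i\theta}$, $\gamma_1=F_2e^{-2i\theta}$. Then*

$$\Big|\int\beta_1\Big|+\|P_-\beta_1\|^2+\Big|\int\gamma_1\,P_-\beta_1\Big|\lesssim h,$$

*and the same holds with $\beta_1$ and $\gamma_1$ interchanged. For weak amplitudes all these bounds hold with $h_*$ in place of $h$.*

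*Proof.* Write $k^{2n}\theta'=A\prod(k^2-\alpha_i^2)$, with at most $D$ factors and $\operatorname{Re}\alpha_i\ge0$. Logarithmic differentiation gives $|\theta''|\lesssim|\theta'|/\ell$. The coefficients of this polynomial are $x$ and $(2j+1)\tau_j$, so $|A|\prod(1+|\alpha_i|^2)\gtrsim\Lambda$. For $k>0$,

$$\frac{|k^2-\alpha_i^2|}{1+|\alpha_i|^2}\gtrsim\frac{\ell\,k}{\langle k\rangle^{2}} .$$

This is clear if $|\alpha_i|\ge2\langle k\rangle$. Otherwise it follows from $|k-\alpha_i|\ge\ell$ and $|k+\alpha_i|\ge k$. Since the right side is at most one and $\theta'$ is even,

$$|\theta'|\gtrsim\Lambda\,\ell^D\,k_*^{\max(m-n,0)}\langle k\rangle^{-3D}. \tag{20}$$

Hence $g\lesssim\langle k\rangle^{3D}\min\big(1,(h/\ell)^{D+1}k_*^{-D}\big)$. Using $\min(1,X)\le X^{1/D}$, we find for every amplitude

$$F^\sharp g\lesssim\Gamma:=\langle k\rangle^{-4}\min(1,h/\ell)^{1+1/D}.$$

For weak amplitudes, insert $k_*\ge\ell$ in (20) to get the same bound with $h_*$. Since $Z$ has boundedly many points,

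$$\int\Gamma\lesssim h,\qquad \int\ell^{-1/2}\Gamma\le\int\ell^{-1/2}\Gamma^{1/2}\lesssim h^{1/2}. \tag{21}$$

This proves the first assertion.

Now let $X=\ell|\theta'|$ and $\chi=X^2/(1+X^2)$. Then

$$1-\chi\le g,\qquad \chi/X\le g,\qquad \chi/\sqrt X\le\sqrt g,\qquad |\chi'|\lesssim\chi/\ell .$$

Split $F=F(1-\chi)+F\chi$, and integrate the second part by parts on each component of $\mathbb R\setminus Z$. The boundary terms are at most $|F|\ell$. So whenever $F\ell$ vanishes at the ends of these components,

$$\Big|\int Fe^{\pm2i\theta}\Big|\lesssim\int F^\sharp g. \tag{22}$$

This bounds $\int\beta_1$.

For the projection, first note that $\|F_1(1-\chi)\|^2\lesssim\int\Gamma\lesssim h$. On the support of $F_1$ we have $\theta'\ge0$, so for $y>0$ integration by parts gives

$$\Big|\int F_1\chi\,e^{i(2\theta+ky)}dk\Big|\lesssim\int\frac{F_1^\sharp\,\chi}{\ell\,(2\theta'+y)}\,dk .$$

Take the $L^2$ norm over $y>0$. By Plancherel's theorem and Minkowski's inequality,

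$$\|P_-(\chi\beta_1)\|\lesssim\int\frac{F_1^\sharp\,\chi}{\ell\,|\theta'|^{1/2}}\lesssim\int\ell^{-1/2}\Gamma^{1/2}\lesssim h^{1/2}.$$

For the bilinear term, let $s\in S\setminus Z$. Then

$$\Phi(s):=P_-\beta_1(s)=-\frac1{2\pi i}\int_{S^c}\frac{\beta_1(k)}{k-s}\,dk .$$

A point of $Z$ separates $s$ from any $k\in S^c$, so $|k-s|\ge\ell(k)+\ell(s)\ge\sqrt{\ell(k)\ell(s)}$. Apply (22) to $F_1/(k-s)$ and to $\ell(s)F_1/(k-s)^2$. By (21) this gives $\Phi^\sharp\lesssim(h/\ell)^{1/2}$. A second application of (22), to $F_2\Phi$, yields

$$\Big|\int\gamma_1\Phi\Big|\lesssim h^{1/2}\int\ell^{-1/2}\Gamma\lesssim h .$$

Replacing $\theta$ by $-\theta$ interchanges $\beta_1$ and $\gamma_1$. ∎

**Lemma 3.** *With $S=S(x)$, for fixed $\kappa>0$ and integers $l\ge0$, $j\ge1-2n$,*

$$|\partial_x^lv|+|\partial_x^l(a(i\kappa)-1)|+|\partial_x^l(\tilde a(i\kappa)-1)|\lesssim h,\qquad \Big|\partial_x^l\int s^j\,\Sigma\,ds\Big|\lesssim h_* .$$

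*Proof.* The endpoints of $S$ lie in $Z$. The $k$-derivative of $\ln\delta=P_+(1_S\nu)$ consists of simple poles at these endpoints and of $P_+(1_S\nu')=O(1+|\ln\ell|)$. Thus $\ell|\delta'|\lesssim1$.

Since $r$ is Schwartz and $r=O(k^{2n-1})$, Lemma 2 applies to $\omega\,\partial_x^l\beta$ and $\omega\,\partial_x^l\gamma$. It applies with amplitudes for $\omega=1$ and $\omega=(s\pm i\kappa)^{-1}$, and with weak amplitudes for $\omega=s^j$. In particular, (16) gives $\|\partial_x^l\varepsilon\|\lesssim h^{1/2}$.

By (14), the function $\partial_x^l(a-1)\in H^2$ differs from $\partial_x^l\gamma$ by $O(h^{1/2})$ in $L^2$. Let $\beta_1$ be $\omega$ times any $x$-derivative of $\beta$. In the case of amplitudes,

$$\int\beta_1\,\partial_x^l(a-1)=\int(P_-\beta_1)\,\partial_x^l(a-1)=\int(P_-\beta_1)\,\partial_x^l\gamma+O(h)=O(h).$$

As $\int\beta_1=O(h)$ too, every $x$-derivative of $\int\omega\beta a$ is $O(h)$. The same is true of $\int\omega\beta a^2$, because $\beta a^2=2\beta a-\beta+\beta(J\varepsilon)^2$. For weak amplitudes replace $h$ by $h_*$. The terms with $\gamma$ and $\tilde a$ are symmetric. Now use (17)–(19). ∎

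### 3.3 Construction of the solution

*Space equation.* Take $S=\emptyset$. By (17) and (18), $y=p_{xx}+2ikp_x+vp$ lies in $H^2$. Differentiating (12) gives

$$Jy+r_\theta y=q_{xx}-2ikq_x+vq .$$

The left side is in $L^2$ and the right side is in $(k+i)H^2$, so both are in $H^2$. Thus $Jy$ solves the homogeneous form of (15), and $y=0$. Therefore

$$f=pe^{i\theta},\qquad \tilde f=qe^{-i\theta}$$

solve the Schrödinger equation with potential $v$.

At $k=i\kappa$ their Wronskian is $\tilde aa_x-a\tilde a_x+2ika\tilde a$, for any $S$. Letting $|x|\to\infty$ in Lemma 3 shows that it equals $2ik\ne0$. Since $f$ and $\tilde f$ decay at opposite ends, $-\partial_x^2-v$ has no negative eigenvalue. By Sturm's theorem, $f(i\kappa)$ and $\tilde f(i\kappa)$ are positive.

*Time equation.* The function $\partial_tr_\theta=2ikb(k^2)r_\theta$ is bounded and rapidly decreasing, because $r=O(k^{2n-1})$. By (15) with $S=\emptyset$ and dominated convergence, $p-1$ and $q-1$ are $C^1$ in $t$ with values in $H^2$, as are their $x$-derivatives. Define

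$$B^0=\frac{\tilde ff_t-f\tilde f_t}{2ik}=b\,pq+\frac Y{2ik},\qquad Y=qp_t-pq_t .$$

On the real line $\tilde f=Jf+rf$, so $B^0$ is even there. By (19), this means $Y+JY=-2ikb\,(\Sigma-J\Sigma)$. Both $pq-1$ and $Y$ lie in the sum of Hardy spaces $H^1+H^2$. Cauchy's formula gives, for $\operatorname{Im}k>0$,

$$pq=1+\frac1{\pi i}\int\frac{s\,\Sigma}{s^2-z}\,ds,\qquad \frac Y{2ik}=-\frac1{\pi i}\int\frac{s\,b(s^2)\,\Sigma}{s^2-z}\,ds .$$

Consequently

$$B^0=b(z)+\frac1{\pi i}\int\frac{b(z)-b(s^2)}{s^2-z}\,s\,\Sigma\,ds. \tag{23}$$

This is a real Laurent polynomial with powers between $-n$ and $m$. By the Wronskian remark in §2.2, $(v,B^0)$ satisfies (3) for $z<0$, and hence identically.

The coefficients of $B^0-b$ are combinations of odd moments $\int s^j\Sigma$ with $j\ge1-2n$. Lemma 3 therefore gives the boundary conditions, and also

$$|\partial_x^l(B^0_{-j}-b_{-j})|\lesssim h_*\max_{i\ge1}|b_{-i}|\qquad(1\le j\le n). \tag{24}$$

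*Integrability.* In this paragraph $\tau$ is fixed. At $x=0$, a smooth dyadic piece of $r_\theta$ on $|k|\sim\epsilon\le1$ has $L^2$ norm $O(\epsilon^{2n-1/2})$. Its derivative has norm $O(\epsilon^{-1/2})$. Its norm in the Sobolev space $W^{2/3,2}$ is thus $O(\epsilon^{(4n-3)/6})$, which is summable over the pieces. Hence $k^lr_\theta\in W^{2/3,2}$ for all $l\ge0$.

For $x\ge1$ take $S=\emptyset$, so that

$$-\pi v=\partial_x\int r_\theta+\partial_x\int(P_-r_\theta)(p-1).$$

The first term is the Fourier transform of a $W^{2/3,2}$ function, so it is integrable. The second is $O(x^{-4/3})$, by (16) and $\|P_-(k^lr_\theta)\|=O(x^{-2/3})$. For $x\le-1$ take $S=\mathbb R$ and argue in the same way with $\gamma$ and $\tilde a$. Thus $v\in L^1$.

*Adding the eigenvalues.* Put

$$\phi_j=e^{\varphi_j}\tilde f(i\kappa_j)+(-1)^{j+1}e^{-\varphi_j}f(i\kappa_j),\qquad W_j=W(\phi_1,\dots,\phi_j),\qquad W_0=1. \tag{25}$$

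Apply (7) successively to $(v,B^0)$. By Crum's formula, step $j$ uses the solution $\phi=W_j/W_{j-1}$. Write $\sigma_j$ for its logarithmic derivative.

These solutions are positive, by induction. Suppose step $j$ uses $\phi>0$. Let $F$ be a solution of one sign at $\kappa>\kappa_j$ which decays at one end. Then $\phi\hat F$ has derivative $(\kappa^2-\kappa_j^2)\phi F$ and vanishes at that end. So each step keeps the sign of the transform of $\tilde f(i\kappa)$ and reverses that of $f(i\kappa)$. The factor $(-1)^{j+1}$ in (25) compensates for these reversals.

As $x\to\pm\infty$ with $\tau$ bounded, Lemma 3 shows that each $\phi_j$ is dominated by one exponential, together with all its derivatives. Hence $\sigma_j\to\pm\kappa_j$ and the derivatives of $\sigma_j$ tend to zero. So (7) preserves the boundary conditions.

If $V\in L^1$ is the potential before step $j$, then $y=\sigma_j\mp\kappa_j$ satisfies $y_x+(y\pm2\kappa_j)y=-V$ and tends to zero at $\pm\infty$. Variation of constants shows that $y$, and then $y_x$, are integrable there. So (7) also preserves integrability. Therefore

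$$u=v+2\partial_x^2\ln W_N \tag{26}$$

is a global solution. By (5) it starts from $u_0$.

### 3.4 Uniqueness

Let $(u,B)$ be any solution starting from $u_0$. As $u(\cdot,t)\in L^1$, it has Jost solutions $f_\pm$ for $\operatorname{Im}k\ge0$, $k\ne0$.

Let $F$ solve (2) with $F=f_+$ at $t=0$. The vector $e^{-ikx}(F,F_x)$ obeys a linear equation in $t$. As $x\to+\infty$, the matrix of this equation tends locally uniformly to $b\begin{pmatrix}0&1\\-z&0\end{pmatrix}$. So the vector tends to $e^{i\Theta}(1,ik)$, where $\Theta=\theta-kx$. Hence $F=e^{i\Theta}f_+$. Likewise $e^{-i\Theta}f_-$ solves (2), and $T$ is independent of $t$.

Let $(\check u,\check B)$ be a second solution. Let $\Psi,\check\Psi$ be the fundamental matrices of the two systems (2), equal to the identity at $(0,0)$. They are holomorphic in $z\ne0$. Fix $(x,t)$. Since the Jost solutions agree at time zero,

$$E:=(\Psi\check\Psi^{-1})_{12}=\frac T{2ik}\big(f_+\check f_--f_-\check f_+\big).$$

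The right side is $O(1/k)$ at infinity. So $E$ is an even entire function of $\zeta=1/k$ which vanishes at $\zeta=0$.

The Volterra series gives $|e^{-ikX}f_+(X)|\le\exp\big(|k|^{-1}\int_X^\infty|u|\big)$, and a similar bound for the derivative. Take $X$ large and propagate from $X$ to $x$. This gives $|f_+|\le C_\epsilon e^{\epsilon/|k|}$ for $|k|\le1$ and every $\epsilon>0$. The other three Jost solutions obey the same bound, and $T$ is bounded near zero. So $E$ has exponential type zero in $\zeta$.

The diagonal Green function $iTf_+f_-/(2k)$ is a Herglotz function of $z$, so its imaginary part on the real axis is locally integrable in $z$. By (6), for $k>0$ this imaginary part equals $|T|^2(|f_+|^2+|f_-|^2)/(4k)$. As $|T|^2\ge1-\rho^2$, the functions $f_\pm$ are square integrable in $k$ near zero, and so are $\check f_\pm$. Therefore

$$\int_{\zeta\in\mathbb R,\,|\zeta|>1}|E|\,|\zeta|^{-3}d\zeta=\int_{-1}^1|kE|\,dk<\infty. \tag{27}$$

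Write $E=E_2\zeta^2+\zeta^4G(\zeta)$. Then $G$ is entire of type zero and integrable on $\mathbb R$, so $G=0$ by the Paley–Wiener theorem. Then (27) forces $E_2=0$.

Thus $f_+/f_-=\check f_+/\check f_-$ for $k=i\kappa$ with $\kappa$ large. Differentiating in $x$ gives $f_-^2=\check f_-^2$, and so $u=\check u$. Finally, $(\mathcal K+4z\partial_x)(B-\check B)=0$. A highest nonzero coefficient of $B-\check B$ would be constant in $x$, contrary to the boundary condition. This proves (a). ∎

## 4 Soliton resolution in the two-fold hierarchy

### 4.1 Convergence and phase shifts

Here let $h=|\tau|^{-1/(D+1)}$, which bounds the $h$ of §3.2 for every $x$. Let $\Delta_j(x)$ be the value of (13) for $\kappa=\kappa_j$ and $S=S(x)$, so that $\Delta_j(x_j)=\Delta_j$.

The sets $S(x)$ and $S(x_j)$ differ only where the phase at $x_j$ satisfies $|\theta'|\le|x-x_j|$. There the function $g$ belonging to $x_j$ is at least $(1+|x-x_j|)^{-1}$. Since $\nu$ is an amplitude, Lemma 2 shows that $d_j=\Delta_j(x)-\Delta_j$ satisfies

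$$|d_j|\lesssim\min\big(1,\ h(1+|x-x_j|)\big)\lesssim\min\big(1,\ h(1+|\eta_j|)\big). \tag{28}$$

Fix a point $x$, and hold $S=S(x)$ and $d_j$ fixed when differentiating. Then (25) reads

$$\phi_j=\tilde a(i\kappa_j)\,e^{\eta_j+d_j}+(-1)^{j+1}a(i\kappa_j)\,e^{-\eta_j-d_j}.$$

Multiply $\phi_j$ by the constant $e^{-d_j}$ if $\eta_j\ge0$, and by $e^{d_j}$ otherwise. This changes neither $u$ nor $B$, and it removes $d_j$ from the larger exponential. By (28), the remaining change in the smaller exponential is $O\big(h(1+|\eta_j|)e^{-|\eta_j|}\big)=O(h)$. Lemma 3 now gives, at the chosen point,

$$\partial_x^l\phi_j=\partial_x^l\phi_j^{\rm sol}+O(h\cosh\eta_j)\qquad(l\ge0).$$

By multilinearity, every derivative of $W_j$ differs from its soliton counterpart by $O\big(h\prod_{i\le j}\cosh\eta_i\big)$. For small $h$, the lower bound (8) therefore yields

$$\partial_x^l(\sigma_j-\sigma_j^{\rm sol})=O(h)\qquad(l\ge0), \tag{29}$$

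and all derivatives of $\sigma_j^{\rm sol}$ are bounded. Estimate (10) follows from (26), (29) and the bound on $v$ in Lemma 3. Estimate (11) follows by inserting (24) and (29) in the $N$ steps (7). This proves (b). ∎

### 4.2 Optimality of the rate

Choose $k_0>0$ with $R(k_0)\ne0$. For $\lambda>0$, define $x_0$ and $\tau$ by requiring

$$\theta'(k)=-\lambda\,k^{-2n}(k^2-k_0^2)^D\qquad\text{at }x=x_0 .$$

Both are proportional to $\lambda$, so this ray is traced by a constant forcing. For (1) it is $\lambda=12t$, $c=24k_0^4$.

Each $(x_0-x_j)/\lambda$ is a polynomial in $k_0$ of degree exactly $2D$. We choose $k_0$ outside the finitely many zeros of these polynomials.

Put $h=\lambda^{-1/(D+1)}$, $L=K^D/h$ and $I=[x_0,x_0+L]$. The number $K$ will be fixed below. The following constants do not depend on $K$, provided $\lambda$ is large in terms of $K$. On $I$, the $h$ of §3.2 is comparable to the present one. Moreover $S(x_0+L)\subset S(x_0)$, and

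$$\Omega=S(x_0)\setminus S(x_0+L)=\{k:\ 0<k^{-2n}(k^2-k_0^2)^D\le(Kh)^D\}$$

contains an interval of length $\gtrsim Kh$ with endpoint $k_0$.

For $\kappa=1,2$ let $y_\kappa=\partial_x\ln p(i\kappa)$. Then $y_\kappa=O(h)$ by Lemma 3, and

$$\partial_xy_\kappa+y_\kappa^2-2\kappa y_\kappa+v=0. \tag{30}$$

Integrate over $I$, using $\ln p=-\ln\delta+O(h)$ and (13) at both endpoints:

$$\int_Iv+\int_Iy_\kappa^2=\frac1\pi\int_\Omega\frac{\kappa^2\,\nu(s)}{s^2+\kappa^2}\,ds+O(h).$$

Subtracting the two cases eliminates $\int_Iv$ and gives

$$\int_Iy_1^2\ \ge\ \frac1\pi\int_\Omega\frac{3s^2\,|\nu(s)|}{(s^2+1)(s^2+4)}\,ds-Ch\ \ge\ (C^{-1}K-C)\,h .$$

Multiplying (30) for $\kappa=1$ by $y_1$ and integrating shows that $\int_Iy_1^2\lesssim\int_Iv^2+h^2$.

Step $j$ of the Darboux chain changes the square of the potential by the total derivative $4\partial_x(\kappa_j^2\sigma_j-\sigma_j^3/3)$. The interval $I$ lies at distance $\gtrsim\lambda$ from every $x_j$. So on $I$, up to exponentially small terms, $u^{\rm sol}$ vanishes and each $\sigma_j^{\rm sol}$ is constant. By (29),

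$$\int_Iu^2=\int_Iv^2+O(h).$$

Now fix $K$ so large that these bounds give $\int_Iu^2\ge h$ for all large $\lambda$. Then $\sup_I|u|\ge(h/L)^{1/2}=K^{-D/2}h$. Since $u^{\rm sol}$ is exponentially small on $I$, this proves (c). ∎

## 5 Concluding remarks

The accelerating solitons of [3], and their analogues throughout the two-fold hierarchy, govern all admissible Schwartz data of any size. The forcing moves the solitons. It also determines which part of the radiation lies on each side of each soliton, and so controls the phase shifts (9).

The exponent $1/(m+n+1)$ reflects the worst caustic that $m+n$ independent times can produce. For KdV6, a suitable constant positive forcing already makes $t^{-1/3}$ the exact rate.

We have not computed the leading profile of the radiation, and we make no optimality claim for the exponent in (11). Data with slower decay, and deforming functions with different limits at the two ends, are not covered.

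## References

[1] A. Karasu-Kalkanlı, A. Karasu, A. Sakovich, S. Sakovich and R. Turhan, J. Math. Phys. 49 (2008) 073516.

[2] B. A. Kupershmidt, Phys. Lett. A 372 (2008) 2634.

[3] A. Kundu, J. Phys. A 41 (2008) 495201; arXiv:0806.2743.

[4] A. Kundu, R. Sahadevan and L. Nalinidevi, arXiv:0811.0924.

[5] Y. Yao and Y. Zeng, arXiv:0810.1986.

[6] A. Ramani, B. Grammaticos and R. Willox, Anal. Appl. 6 (2008) 401.

[7] R. Zhou, J. Math. Phys. 50 (2009) 123502; J. Chen, arXiv:1906.01305.

[8] V. S. Gerdjikov, G. G. Grahovski and R. I. Ivanov, Commun. Pure Appl. Anal. 11 (2012) 1439.

[9] K. Grunert and G. Teschl, Math. Phys. Anal. Geom. 12 (2009) 287.

[10] Y. Do, arXiv:0910.2533.

[11] F. Wang and W.-X. Ma, arXiv:2011.14205; L. Huang and L. Zhang, arXiv:2111.10924.

[12] P. Deift and X. Zhou, Ann. of Math. 137 (1993) 295.

[13] G. G. Varzugin, J. Math. Phys. 37 (1996) 5869.

[14] Y. Do and P. T. Gressman, arXiv:1308.1367.

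[15] S. Grudsky and A. Rybkin, arXiv:1310.3873.

[16] P. Deift and E. Trubowitz, Comm. Pure Appl. Math. 32 (1979) 121; V. A. Marchenko, *Sturm–Liouville Operators and Applications* (Birkhäuser, 1986); M. M. Crum, Quart. J. Math. 6 (1955) 121.
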